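\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\df}{\overset{def}{\equiv}}
\newcommand{\pto}{\overset{p}{\rightarrow}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact and Rate-Adaptive Confidence Intervals for Dyadic and Multiway Clustered Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study interval estimation of the mean of an exchangeable array. Dyadic data,
multiway clustered data, U-statistics and subgraph frequencies are special cases.
The sample mean of such an array converges at an unknown rate, and its distribution
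may be non-Gaussian and cannot be estimated uniformly. Under degeneracy, existing
uniformly valid intervals are either conservative or longer than the standard
deviation of the sample mean by a diverging factor. We show that both costs can be
avoided. For arrays of any order we construct a randomized interval whose
(i) coverage converges uniformly to the nominal level and whose (ii) expected length
is at most a constant multiple of that standard deviation. Under a spectral condition
for normality it reduces to the usual Wald interval. For bounded outcomes, a variant
has exactly nominal coverage in finite samples, and its expected length is optimal,
up to a constant, at every data generating process. The construction has a parallel in the
observation of \citet{GNP} that kernel smoothing suppresses the non-Gaussian part of
a dyadic average. We smooth by a fixed amount and cancel the remaining error with a
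leave-out identity.

\medskip
\noindent\textbf{JEL Classification:} C12, C14, C21.

\noindent\textbf{Keywords:} Networks, Dyads, Multiway Clustering, Degeneracy, Similar Tests
\end{abstract}

\section{Introduction}

Economists routinely average variables that are indexed by several agents at once.
A trade flow belongs to two countries, a sales figure to a product and a market, and
a triangle in a friendship network to three individuals. Two such variables may be
dependent whenever they have an agent in common. Standard practice is to report a
Wald interval with a variance estimate that allows for this dependence
\citep[e.g.,][]{FG,CGM}.

That practice can fail under degeneracy, when the agent-level effects are small or
absent. The sample mean then converges faster than usual, and its limit need not be
Gaussian. \citet[Proposition 4.1]{Menzel} shows that no estimate of its distribution
is uniformly consistent. In this paper we ask whether a confidence interval can
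nevertheless have two properties. It should be \emph{exact}: its coverage should
converge to the nominal level, uniformly over data generating processes. It should
also be \emph{rate-adaptive}: its length should be of the order of the standard
deviation of the sample mean. To our knowledge the question has been open even for
two-way clustering.

\citet{Menzel} and \citet{DDG} give uniformly valid procedures which can be
conservative in non-Gaussian designs. \citet{LeMinh} does so for U-statistics of
two-way arrays. \citet{HL} obtain uniform exactness over those regimes in which the
distribution of the mean can be estimated, and \citet{CDB} treat subgraph frequencies
at a fixed graphon. The closest result is that of \citet{HLSW}. By averaging a
two-way array over random matchings they obtain uniform exactness in all regimes.
Their Remark 1 records the price: under degeneracy their standard error exceeds the
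standard deviation of the sample mean by a factor that diverges, although it may do
so slowly.

We show that exactness and rate-adaptivity can be had together, for arrays of every
order and without any restriction on relative cluster counts. For bounded outcomes we
obtain exactness in finite samples, with a matching lower bound on length. Like that
of \citet{HLSW}, our interval is randomized.\footnote{A product of two means is a
special case of our parameter. \citet[Theorem 3.1]{BN} rule out quantile-unbiased
estimators of it whose limiting densities at zero are bounded below uniformly in the
local parameter. We make no such requirement. Our errors are on the scale of the
standard deviation of the sample mean, which grows with the local parameter.}

A related effect appears in the analysis of dyadic density estimation by \citet{GNP}. They
split a dyadic average into a H\'ajek projection, a degenerate U-statistic and an
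idiosyncratic term. Only the second can be non-Gaussian. Kernel smoothing inflates the
third until it swamps the second, so that one standardized statistic serves with or
without degeneracy. Random matching and incomplete U-statistics \citep{Janson} work in
the same way. In each case the ratio of the noise to the non-Gaussian term has to
diverge. We instead apply a kernel to the test itself and hold this ratio fixed. The
resulting size error is small, but it neither vanishes nor can be estimated
consistently. We cancel it using the independence of observations with no agent in
common. This leave-out identity is the one that underlies Stein's method for locally
dependent sums \citep{Stein,BKR}. Building a similar test by adding a mean-zero
statistic to a constant is an idea of \citet{Wijsman}, who applied it to exponential
families, and randomizing to attain exact coverage goes back at least to
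\citet{Stevens}. The main work here is to choose the kernel and the scale so that the
corrected test stays between zero and one, is monotone, and has power at the right
rate.

Section \ref{sec:model} presents the model, the interval and the main results.
Section \ref{sec:length} bounds the length of the interval, Section \ref{sec:coverage}
studies its coverage, and Section \ref{sec:wald} relates it to the Wald interval.
Section \ref{sec:finite} gives the finite sample theory, and Section \ref{sec:ext}
discusses extensions and limitations. Supporting calculations appear in Appendix
\ref{app}.

Below $i$ indexes agents, while $B$, $I$, $J$, $S$ and $T$ denote sets of agents. We
write $|\cdot|$ for cardinality or the Euclidean norm, $\|\cdot\|_{F}$ for the
Frobenius norm, $\|\cdot\|_{q}$ for the $L^{q}$ norm, and $\|\nabla^{j}F\|$ for the
norm of a $j$th derivative as a multilinear form. Constants may change from line to
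line. Those written $C_{k}$ depend only on the order $k$ of the array. Those written
$C$ may also depend on the fixed numbers $b$, $q$ and $K$ introduced in the next
section.

\section{Model and interval estimator}\label{sec:model}

\subsubsection*{Model}

We sample $N_{l}$ agents from each of the populations $l=1,\ldots,L$. A \emph{cell}
$I$ is a set containing $k_{l}\geq1$ agents from population $l$, for every $l$. Let
$k=\sum_{l}k_{l}$, let $N=\min_{l}N_{l}\geq k$, and let $n$ be the number of cells.
For each cell we observe
\begin{equation}
W_{I}=W\left((A_{J})_{\emptyset\neq J\subseteq I}\right).\label{eq:dgp}
\end{equation}
The latent variables $A_{J}$ are i.i.d.\ uniform, and the function $W$ is unchanged by
relabeling agents within populations. This is the representation of a dissociated
exchangeable array due to \citet{Aldous} and \citet{Hoover}. Undirected dyadic data
have $L=1$ and $k=2$. Multiway clustering has $k_{l}=1$ for all $l$. Our target is
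$\mu\df\E[W_{I}]$. We write $\bar{W}=n^{-1}\sum_{I}W_{I}$ and assume
$\sigma^{2}\df\V(\bar{W})\in(0,\infty)$.

Let $\cS$ be the collection of nonempty subsets of cells. Let $\E_{i}$ denote
expectation conditional on all $A_{J}$ with $i\notin J$. The $\E_{i}$ are commuting
orthogonal projections. For $J\in\cS$ define
$h_{J}=\prod_{i\in J}(1-\E_{i})\prod_{i\in I\setminus J}\E_{i}\,W_{I}$, which does not
depend on the choice of the cell $I\supseteq J$. The $h_{J}$ are uncorrelated and
\begin{equation}
W_{I}-\mu=\sum_{\emptyset\neq J\subseteq I}h_{J},\qquad
\E_{i}h_{J}=0\ \text{ for }i\in J.\label{eq:hoeffding}
\end{equation}
Fix $q\in(2,4]$ and $K<\infty$, and let $\cP$ be the class of laws with
\begin{equation}
\|h_{J}\|_{q}\leq K\|h_{J}\|_{2}\qquad\text{for all }J\in\cS.\label{eq:moment}
\end{equation}
Any of the projections may be zero or arbitrarily small.\footnote{\citet{Menzel} and
\citet{LeMinh} impose conditions of this kind with fourth or higher moments. The class
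of \citet{HLSW} and ours are not nested.} Limits are taken as $N\rightarrow\infty$
with $k$ fixed. The law and the ratios of the $N_{l}$ may vary freely along the way.

\subsubsection*{Interval estimator}

For any real array $Y=(Y_{I})$ define the partial sums
$y_{S}=\sum_{I\supseteq S}Y_{I}$. Thus $y_{\emptyset}$ is the total, and $y_{S}=0$ if
$S$ lies in no cell. Write $y=(y_{S})_{S\in\cS}$. For dyadic data this vector lists
the row sums and the entries of the array. A superscript $B$, as in $y^{B}$ and
$y_{\emptyset}^{B}$, means that all cells meeting $B$ have first been set to zero. We
apply this notation to
\[
X_{I}=\frac{W_{I}-\mu}{n},\qquad\hat{X}_{I}=\frac{W_{I}-\bar{W}}{n},
\]
whose partial sums are $x_{S}$ and $\hat{x}_{S}$, and to the constant array $1/n$,
whose partial sums are $\pi_{S}$. Note that $x_{\emptyset}=\bar{W}-\mu$ and
$\hat{x}=x-x_{\emptyset}\pi$.

The usual cluster-robust variance estimate is $v(\hat{x})$, where
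\[
v(y)\df\sum_{S\in\cS}(-1)^{|S|+1}y_{S}^{2}=\sum_{I\cap I'\neq\emptyset}Y_{I}Y_{I'}.
\]
With $z_{p}$ the standard normal quantile, the Wald upper confidence bound of level
$p\in(0,1)$ is $\mu_{p}^{W}=\bar{W}+z_{p}\max\{v(\hat{x}),0\}^{1/2}$.

Our bound uses a constant bandwidth $b\geq1$. For real $u$ and $y\neq0$ let
\begin{equation}
G_{p}(u,y)\df\frac{2p(1-p)}{\sqrt{u^{2}+b^{2}|y|^{2}}+(2p-1)u},\qquad
H_{p}(u,y)\df p+uG_{p}(u,y).\label{eq:kernel}
\end{equation}
Substituting $u=b|y|\sinh\theta$ shows that
\begin{equation}
\logit H_{p}=\ell+2\theta,\qquad\ell\df\logit p.\label{eq:logit}
\end{equation}
So $H_{p}(\cdot,y)$ is a distribution function with scale $b|y|$. It replaces the
indicator function that defines the Wald test. Adding a leave-out correction gives
\begin{equation}
\Psi_{p}(u)\df H_{p}(u,\hat{x})+\sum_{I}\hat{X}_{I}\,
G_{p}\left(u+\hat{x}_{\emptyset}^{I},\hat{x}^{I}\right).\label{eq:psi}
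\end{equation}
Let $d_{i}(y)^{2}=\sum_{S\ni i}y_{S}^{2}$ measure the influence of agent $i$, and let
$d(y)=\max_{i}d_{i}(y)$. Call $y$ \emph{balanced} if $y\neq0$ and $d(y)\leq\delta|y|$,
where $\delta=2^{-2k-1}$. Draw independent uniform variables $U_{1}$ and $U_{2}$,
independent of the data, and set
\[
\tilde{\mu}_{p}\df\begin{cases}
\bar{W}-\Psi_{p}^{-1}(U_{1}) & \text{if }\hat{x}\text{ is balanced,}\\
\mu_{p}^{W} & \text{otherwise.}
\end{cases}
\]

The bound $\tilde{\mu}_{p}$ is already exact and rate-adaptive. A last step removes the
smoothing when it is not needed. Let $M(y)=(y_{S\cup T})_{S,T\in\cS}$ and
$\kappa(y)=\|M(y)^{2}\|_{F}/|y|^{2}$, with $\kappa(0)=0$. Choose
$\varepsilon=\varepsilon_{N}\in(0,1)$ such that $\varepsilon\rightarrow0$ and
$\log(1/\varepsilon)=o(\log N)$, and set
\[
\hat{\mu}_{p}\df\begin{cases}
\mu_{p}^{W} & \text{if }\kappa(\hat{x})\leq\varepsilon^{U_{2}},\\
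\tilde{\mu}_{p} & \text{otherwise.}
\end{cases}
\]
Our interval is $[\hat{\mu}_{\alpha/2},\hat{\mu}_{1-\alpha/2}]$.

\subsubsection*{Main results}

There is a number $b_{k}$, depending only on $k$, such that the following statements
hold for every fixed $b\geq b_{k}$.

\emph{Rate-adaptivity.} The bound $\hat{\mu}_{p}$ is well defined and nondecreasing in
$p$. For every $N$ and every law, whether or not \eqref{eq:moment} holds,
\begin{equation}
\E|\hat{\mu}_{p}-\mu|\leq\frac{C_{k}\,b\,\sigma}{\sqrt{p(1-p)}}.\label{eq:R1}
\end{equation}

\emph{Exactness.} For all $p,\alpha\in(0,1)$,
\begin{equation}
\sup_{\cP}\left|\Pr(\mu\leq\hat{\mu}_{p})-p\right|\rightarrow0,\qquad
\sup_{\cP}\left|\Pr\left(\hat{\mu}_{\alpha/2}\leq\mu\leq\hat{\mu}_{1-\alpha/2}\right)
-(1-\alpha)\right|\rightarrow0.\label{eq:R2}
\end{equation}

\emph{Equivalence with the Wald interval.} Define
\[
\gamma\df\sigma^{-1}\sup\pi_{J}^{1/2}\,\E[h_{J}f_{1}f_{2}].
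\]
The supremum is over $J\in\cS$, partitions of $J$ into nonempty sets $J_{1}$ and
$J_{2}$, and functions $f_{a}$ of $(A_{B})_{B\subseteq J_{a}}$ with $\|f_{a}\|_{2}=1$
(set $\gamma=0$ if $k=1$). Along any sequence of laws in $\cP$ with
$\gamma=o(\varepsilon^{2})$,
\begin{equation}
\Pr\left(\hat{\mu}_{p}=\mu_{p}^{W}\text{ for all }p\right)\rightarrow1
\qquad\text{and}\qquad
\hat{\mu}_{p}=\bar{W}+z_{p}\sigma+o_{p}(\sigma).\label{eq:R3}
\end{equation}

For dyadic data $\gamma\sigma$ is at most the standard deviation of the degenerate
U-statistic in the decomposition of \citet{GNP}. In general $\gamma=0$ when
$W_{I}$ depends on $A_{I}$ alone, and $\gamma=O(N^{-1/2})$ at a fixed law whose
agent-level projections are all nonzero. Since $\varepsilon$ may vanish arbitrarily
slowly, any prescribed rate for $\gamma\rightarrow0$ can be accommodated. The finite
sample results are \eqref{eq:R4} and \eqref{eq:R5} below.

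\section{Interval length analysis}\label{sec:length}

We must check that $\Psi_{p}$ can be inverted and that its inverse is of order
$\sigma$. The main step is a deterministic bound on the correction in \eqref{eq:psi}.

Fix an array $Y$ and a point $z=(u,y)$. Deleting the agents in $B$ moves $z$ to
$z^{B}\df(u+y_{\emptyset}^{B}-y_{\emptyset},y^{B})$. By inclusion--exclusion,
\begin{equation}
z^{B}=z+\sum_{\emptyset\neq T\subseteq B}a_{T},\qquad
a_{T}\df(-1)^{|T|}(y_{T\cup S})_{S\in\{\emptyset\}\cup\cS}.\label{eq:delete}
\end{equation}
For a function $F$ let $\cD_{S}F(z)=\sum_{B\subseteq S}(-1)^{|S\setminus B|}F(z^{B})$
and $\cD F=(\cD_{S}F)_{S\in\cS}$. M\"obius inversion gives
$F(z^{I})-F(z)=\sum_{\emptyset\neq S\subseteq I}\cD_{S}F(z)$, so that
\begin{equation}
\cR F(z)\df\sum_{I}Y_{I}\left[F(z^{I})-F(z)\right]
=\sum_{S\in\cS}y_{S}\cD_{S}F(z),\qquad|\cR F|\leq|y|\,|\cD F|.\label{eq:R}
\end{equation}
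Because $\hat{x}_{\emptyset}=0$, we have $\Psi_{p}(u)=(H_{p}+\cR G_{p})(u,\hat{x})$.

Appendix \ref{app} establishes two bounds for smooth $F$, neither of which depends on
the number of agents. The first is local. If $y$ is balanced, and
$\|\nabla^{j}F\|\leq\Lambda|y|^{-j}$ for $1\leq j\leq2^{k}$ on the ball of radius
$|y|/2$ about $z$, then every $z^{I}$ lies in that ball and
\begin{equation}
|\cD F(z)|\leq C_{k}\Lambda,\qquad|\nabla_{y}\cR F(z)|\leq C_{k}\Lambda.\label{eq:local}
\end{equation}
The second is global. If $\|\nabla^{j}F(u,y)\|\leq\Lambda|y|^{-j}$ everywhere for
$0\leq j\leq2^{k}$, then for every array, balanced or not,
\begin{equation}
|\cD F(z)|\leq C_{k}\Lambda.\label{eq:global}
\end{equation}

The kernel \eqref{eq:kernel} is chosen so that the derivatives of $G_{p}$ are small
wherever $H_{p}$ is near zero or one. Write $r=(u^{2}+b^{2}|y|^{2})^{1/2}$. We show in
the Appendix that, for balanced $y$ and all $u$, $p$ and $b\geq1$,
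\begin{equation}
|\cR G_{p}|+|\partial_{\ell}\cR G_{p}|+r|\partial_{u}\cR G_{p}|
\leq\frac{C_{k}}{b}H_{p}(1-H_{p}).\label{eq:key}
\end{equation}
Choose $b_{k}\geq1$ so that $C_{k}/b_{k}\leq1/2$ in this inequality. By
\eqref{eq:logit}, $\partial_{\ell}H_{p}=H_{p}(1-H_{p})$ and
$r\partial_{u}H_{p}=2H_{p}(1-H_{p})$. Hence, when $\hat{x}$ is balanced, $\Psi_{p}(u)$
is strictly increasing in $u$ and in $p$. Moreover $\Psi_{p}/H_{p}$ and
$(1-\Psi_{p})/(1-H_{p})$ lie in $[1/2,3/2]$, so
\begin{equation}
\left|\logit\Psi_{p}(u)-\ell-2\theta\right|\leq\log3.\label{eq:logit3}
\end{equation}
Thus $\Psi_{p}$ maps $\mathbb{R}$ onto $(0,1)$, and $\tilde{\mu}_{p}$ is well defined
and nondecreasing in $p$.

At $u=\Psi_{p}^{-1}(U_{1})$, inequality \eqref{eq:logit3} gives
$e^{2|\theta|}\leq3/[U_{1}(1-U_{1})p(1-p)]$. Since $|u|\leq b|\hat{x}|e^{|\theta|}/2$,
\begin{equation}
|\tilde{\mu}_{p}-\bar{W}|\leq\frac{b|\hat{x}|}{\sqrt{U_{1}(1-U_{1})p(1-p)}}.\label{eq:pathwise}
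\end{equation}
The Wald bound obeys the same inequality, because $v(\hat{x})\leq|\hat{x}|^{2}$ and
$z_{p}^{2}\leq1/[p(1-p)]$. Finally, the decomposition \eqref{eq:hoeffding} yields (see
the Appendix)
\begin{equation}
\E|x|^{2}\leq C_{k}\sigma^{2},\qquad\E|\hat{x}-x|^{2}\leq C_{k}\sigma^{2}/N.\label{eq:second}
\end{equation}
The factor $[U_{1}(1-U_{1})]^{-1/2}$ is integrable and independent of the data, and
$\E|\bar{W}-\mu|\leq\sigma$. This proves \eqref{eq:R1}, for both $\tilde{\mu}_{p}$ and
$\hat{\mu}_{p}$.

\section{Asymptotic coverage theory}\label{sec:coverage}

The coverage argument does not use the limit distribution of $\bar{W}$. The pair
$(x_{\emptyset}^{I},x^{I})$ involves only cells disjoint from $I$, so it is independent
of $X_{I}$. For every bounded $F$ we therefore have
\begin{equation}
\E\left[\sum_{I}X_{I}F(x_{\emptyset}^{I},x^{I})\right]=0.\label{eq:identity}
\end{equation}
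By \eqref{eq:R}, the sum equals $x_{\emptyset}F(x_{\emptyset},x)+\cR F(x_{\emptyset},x)$.

To apply this identity we need $x$ to be balanced with high probability. Let
$\beta=1/2-1/q>0$. The Appendix shows that on $\cP$, for all $\tau>0$,
\begin{gather}
\big\|\,|x|\,\big\|_{q}\leq C\sigma,\qquad\|d(x)\|_{q}\leq C\sigma N^{-\beta},\label{eq:influence}\\
\Pr(|x|<\tau\sigma)\leq C\left(\tau^{2/k}+\tau^{-2}N^{-\beta}\right).\label{eq:smallball}
\end{gather}
The ratio $|x|/\sigma$ may remain random in the limit. This causes no difficulty.

The procedure is scale equivariant, so take $\sigma=1$. Fix a smooth function
$\chi:[0,\infty)\rightarrow[0,1]$ equal to zero on $[0,1]$ and to one on $[2,\infty)$.
For $\tau\in(0,1]$ let $F(u,y)=G_{p}(u,y)\chi(|y|/\tau)$, with $F(u,0)=0$, and define
\[
Z\df p+x_{\emptyset}F(x_{\emptyset},x)+\cR F(x_{\emptyset},x).
\]
Then $\E[Z]=p$ by \eqref{eq:identity}. The derivative bounds \eqref{eq:symbols} in the
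Appendix show that $F$ meets the condition for \eqref{eq:global} with
$\Lambda=C_{k}/\tau$. Since $|uG_{p}|=|H_{p}-p|\leq1$, it follows that
\begin{equation}
|Z|\leq2+C_{k}|x|/\tau.\label{eq:Zbound}
\end{equation}

Let $\Pi\in[0,1]$ be the probability that $\mu\leq\tilde{\mu}_{p}$, conditional on the
data. When $\hat{x}$ is balanced this event is $\{U_{1}\leq\Psi_{p}(x_{\emptyset})\}$,
so $\Pi=\Psi_{p}(x_{\emptyset})$. We compare $\Pi$ with $Z$ in three cases.

First suppose that $|x|\geq8\tau$ and $d(x)+|\hat{x}-x|\leq\delta\tau$. Every $y$ on
the segment from $x$ to $\hat{x}$ then has $|y|\geq7\tau$ and $d(y)\leq\delta\tau$. It
is balanced, and $F=G_{p}$ on the ball of radius $|y|/2$ about $(x_{\emptyset},y)$.
Hence $\Pi$ and $Z$ are the values of $H_{p}+\cR G_{p}$ at $(x_{\emptyset},\hat{x})$
and at $(x_{\emptyset},x)$. By \eqref{eq:local} and \eqref{eq:symbols},
$|\Pi-Z|\leq C_{k}|\hat{x}-x|/\tau$. This case contributes at most
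$C\tau^{-1}N^{-1/2}$ to $\E|\Pi-Z|$.

Next suppose that $|x|<8\tau$. Then $|\Pi-Z|\leq C_{k}$ by \eqref{eq:Zbound}, and
\eqref{eq:smallball} bounds the probability of this case.

Finally suppose that $d(x)+|\hat{x}-x|>\delta\tau$. By \eqref{eq:second} and
\eqref{eq:influence} this has probability at most $C\tau^{-2}N^{-2\beta}$. By
\eqref{eq:Zbound} and the Cauchy--Schwarz inequality it contributes at most
$C\tau^{-2}N^{-\beta}$.

Adding up, $|\E[\Pi]-p|\leq C(\tau^{2/k}+\tau^{-2}N^{-\beta})$. The choice
$\tau=N^{-k\beta/(2k+2)}$ yields
\begin{equation}
\sup_{\cP}\,\sup_{0<p<1}\left|\Pr(\mu\leq\tilde{\mu}_{p})-p\right|
\leq CN^{-\beta/(k+1)}.\label{eq:tildecoverage}
\end{equation}
Since $U_{1}$ is continuously distributed, the same proof applies to the event
$\mu<\tilde{\mu}_{p}$.

\section{Asymptotic equivalence with the Wald interval}\label{sec:wald}

A data-based choice between two exact procedures need not be exact, because the choice
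may be correlated with coverage. The random threshold $\varepsilon^{U_{2}}$ prevents
this. Given the data, the Wald bound is selected with probability $w(\hat{x})$, where
$w(y)$ is $\log\kappa(y)/\log\varepsilon$ truncated to $[0,1]$. This function varies
slowly enough to be asymptotically nonrandom. Specifically, along any sequence of laws
in $\cP$, the Appendix shows that
\begin{equation}
\V(w(x))\rightarrow0,\qquad w(\hat{x})-w(x)\pto0,\qquad
\kappa(\hat{x})-\kappa(x)=O_{p}(N^{-1/2}).\label{eq:W1}
\end{equation}
It also shows that
\begin{equation}
\kappa(x)\pto0\quad\text{implies}\quad
\frac{\bar{W}-\mu}{\sigma}\overset{D}{\rightarrow}\mathcal{N}(0,1)
\ \text{ and }\ \frac{v(\hat{x})}{\sigma^{2}}\pto1,\label{eq:W2}
\end{equation}
and that, for some $c>0$ depending on $q$,
\begin{equation}
\kappa(x)=O_{p}\left(\gamma^{1/2}+N^{-c}\right).\label{eq:W3}
\end{equation}
Normality under conditions like $\gamma\rightarrow0$ is known
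\citep{deJong,CS,LeMinh}, and \citet{LeMinh} uses a diagnostic to switch between a
Gaussian and a conservative test. We prove \eqref{eq:W2} and \eqref{eq:W3} because we
need them for our particular diagnostic.

Now take any sequence of laws in $\cP$. By \eqref{eq:W1}, each subsequence has a further
subsequence along which $w(x)$ and $w(\hat{x})$ converge in probability to a constant
$w_{0}$. Along it,
\begin{align*}
\Pr(\mu\leq\hat{\mu}_{p})
&=\E\left[w(\hat{x})1\{\mu\leq\mu_{p}^{W}\}+(1-w(\hat{x}))\Pi\right]\\
&=w_{0}\Pr(\mu\leq\mu_{p}^{W})+(1-w_{0})\Pr(\mu\leq\tilde{\mu}_{p})+o(1).
\end{align*}
The last probability tends to $p$ by \eqref{eq:tildecoverage}. If $w_{0}>0$, then
$\kappa(x)\leq\varepsilon^{w_{0}/2}$ with probability tending to one, and
\eqref{eq:W2} gives $\Pr(\mu\leq\mu_{p}^{W})\rightarrow p$. The limit is therefore $p$
whatever the value of $w_{0}$. The same holds with strict inequalities. Since
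$\hat{\mu}_{p}$ is monotone in $p$, both parts of \eqref{eq:R2} follow.

If $\gamma=o(\varepsilon^{2})$, then \eqref{eq:W1} and \eqref{eq:W3} show that
$\kappa(x)$ and $\kappa(\hat{x})$ are $o_{p}(\varepsilon)$. As
$\varepsilon\leq\varepsilon^{U_{2}}$, the Wald bound is selected with probability
tending to one. Together with \eqref{eq:W2} this proves \eqref{eq:R3}.

\section{Finite sample theory}\label{sec:finite}

The coverage error in Section \ref{sec:coverage} has two sources. The data may be
unbalanced, and $\hat{x}^{I}$ depends on $W_{I}$ through $\bar{W}$. Both can be removed
when outcomes are bounded, as link indicators are. In this section $W_{I}\in[0,1]$ and
$N\geq2k$. Condition \eqref{eq:moment} is not needed.

The fraction $\pi_{0}$ of cells disjoint from a given cell is the same for all cells and
is at least $4^{-k}$. Let $\bar{W}_{-I}$ be the mean over the cells disjoint from $I$.
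For a constant $c_{0}>0$ define
\[
\Delta_{I}=\bar{W}_{-I}-\bar{W}=\hat{x}_{\emptyset}^{I}/\pi_{0},\qquad
y_{-I}=\left(\hat{x}^{I}-\Delta_{I}\pi^{I},\ c_{0}/N\right).
\]
The first block of $y_{-I}$ lists the partial sums of $(W_{I'}-\bar{W}_{-I})/n$ over the
cells $I'$ disjoint from $I$. So $(\bar{W}_{-I},y_{-I})$ is independent of $W_{I}$. The
extra coordinate puts a floor under the scale. Let
\[
\Psi_{p}^{*}(u)\df p+\frac{1}{n}\sum_{I}(u+W_{I}-\bar{W})\,G_{p}(u+\Delta_{I},y_{-I}).
\]
Put $y=(\hat{x},c_{0}/N)$ and $u=b|y|\sinh\theta$. The Appendix shows that $c_{0}$ and
$b$ can be chosen, depending only on $k$, so that in \emph{every} sample
\begin{equation}
\Psi_{p}^{*}(u)\text{ is strictly increasing in }u\text{ and }p,\qquad
\left|\logit\Psi_{p}^{*}(u)-\ell-2\theta\right|\leq C_{k}.\label{eq:star}
\end{equation}
Define $\mu_{p}^{*}=\bar{W}-(\Psi_{p}^{*})^{-1}(U_{1})$, which is increasing in $p$. Then
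\[
\Pr(\mu\leq\mu_{p}^{*})=\E\left[\Psi_{p}^{*}(\bar{W}-\mu)\right]
=p+\frac{1}{n}\sum_{I}\E\left[(W_{I}-\mu)\,G_{p}(\bar{W}_{-I}-\mu,y_{-I})\right],
\]
and every term of the sum is zero by independence. Arguing as for \eqref{eq:pathwise}
to bound the error, we conclude that for every $N\geq2k$, every law and every $p$,
\begin{equation}
\Pr(\mu\leq\mu_{p}^{*})=\Pr(\mu<\mu_{p}^{*})=p,\qquad
\E|\mu_{p}^{*}-\mu|\leq\frac{C_{k}(\sigma+N^{-1})}{\sqrt{p(1-p)}}.\label{eq:R4}
\end{equation}
In particular $[\mu_{\alpha/2}^{*},\mu_{1-\alpha/2}^{*}]$ has coverage exactly
$1-\alpha$.

This length cannot be improved in order, at any law, even by giving up exactness. Let
$\alpha<1/2$, and consider any interval, randomized or not, with coverage at least
$1-\alpha$ under all laws \eqref{eq:dgp} with outcomes in $[0,1]$. A standard two-point
argument, given in the Appendix, shows that under each such law
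\begin{equation}
\E[\text{length}]\geq(1-2\alpha)^{2}(\sigma+N^{-1})/C_{k}.\label{eq:R5}
\end{equation}

\section{Extensions}\label{sec:ext}

Several other problems are instances of \eqref{eq:dgp}. If $W_{I}$ depends only on the
agent-level variables, $\bar{W}$ is a one-sample or multi-sample U-statistic with an
unknown order of degeneracy. If $W_{I}$ indicates that the agents in $I$ induce a given
subgraph, $\mu$ is a subgraph density, and \eqref{eq:R4} gives an interval with exact
coverage for every graphon. Directed data are covered after averaging over the orderings
of each cell.

Our results settle what is attainable in order of magnitude, but not the best
constants. The values of $b_{k}$ and $1/\delta$ delivered by the proofs are large, and
we have not studied numerical performance. In non-Gaussian designs our interval need not
contain $\bar{W}$, and it may be longer than a good conservative interval by a constant
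factor. Finding the shortest exact interval remains open. So does the extension to
regression coefficients, for which estimated nuisance parameters enter
\eqref{eq:identity}, and to sparse networks, for which \eqref{eq:moment} fails and the
$N^{-1}$ term in \eqref{eq:R4} can dominate.

\appendix

\section{Proofs}\label{app}

\subsubsection*{Derivation of the deletion bounds, equations \eqref{eq:local} and \eqref{eq:global}}

A set $B\supseteq T$ can be written as $T\cup S$ in $2^{|T|}$ ways. Hence
$|a_{T}|^{2}=2^{|T|}\sum_{B\supseteq T}y_{B}^{2}$, which gives
\begin{equation}
|a_{T}|\leq2^{k/2}d_{i}(y)\ \text{ for }i\in T,\qquad
\|M(y)\|_{F}^{2}\leq\sum_{T\in\cS}|a_{T}|^{2}\leq3^{k}|y|^{2}.\label{eq:aT}
\end{equation}
For balanced $y$ it follows that
\begin{equation}
\max_{T}|a_{T}|\leq2^{-k-1}|y|,\qquad\sum_{T}|a_{T}|^{2}\leq C_{k}|y|^{2}.\label{eq:increments}
\end{equation}
The first bound in \eqref{eq:local} will use nothing about the $a_{T}$ beyond
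\eqref{eq:increments}.

Holding the $a_{T}$ fixed, let $D_{T}F(\cdot)=F(\cdot+a_{T})-F(\cdot)$. By
\eqref{eq:delete}, $F(z^{B})=\prod_{\emptyset\neq T\subseteq B}(1+D_{T})F(z)$. Expanding
the product and inverting,
\begin{equation}
\cD_{S}F(z)=\sum_{\cF}\prod_{T\in\cF}D_{T}F(z)
=\sum_{\cF}\int_{[0,1]^{\cF}}\nabla^{|\cF|}F\Big(z+\sum_{T\in\cF}t_{T}a_{T}\Big)
\big[(a_{T})_{T\in\cF}\big]\,\mathrm{d}t,\label{eq:chain}
\end{equation}
where $\cF$ ranges over the families of distinct nonempty sets with union $S$. There are
at most $2^{2^{k}}$ such families, each with fewer than $2^{k}$ members. By
\eqref{eq:increments}, all points in the integral, and all $z^{I}$, are within $|y|/2$
of $z$. Each term is thus at most $\Lambda\prod_{T\in\cF}(|a_{T}|/|y|)$ in absolute
value. The Cauchy--Schwarz inequality gives
\[
|\cD F|^{2}\leq2^{2^{k}}\Lambda^{2}\sum_{m=1}^{2^{k}}
\Big(\sum_{T}|a_{T}|^{2}/|y|^{2}\Big)^{m}\leq C_{k}\Lambda^{2}.
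\]

For the second bound, differentiate $\sum_{S}y_{S}\cD_{S}F$ in a unit direction $y'$.
The $a_{T}$ are linear in $y$, and their derivatives $a_{T}'$ satisfy
$\sum_{T}|a_{T}'|^{2}\leq3^{k}$. Differentiating the factor $y_{S}$ contributes at most
$|\cD F|$. Differentiating \eqref{eq:chain} either replaces one $a_{T}$ by $a_{T}'$ or
adds one derivative of $F$ in a direction of norm at most $C_{k}$. In both cases the
preceding calculation bounds the resulting vector by $C_{k}\Lambda/|y|$, so its inner
product with $y$ is at most $C_{k}\Lambda$. This proves \eqref{eq:local}.

For \eqref{eq:global}, let $\Gamma_{j}$ be the supremum of
$(\sum_{|S|\leq j}(\cD_{S}F)^{2})^{1/2}$ over all $u$ and all arrays, where the sum
includes $\cD_{\emptyset}F=F$. Then $\Gamma_{0}\leq\Lambda$. If $y=0$, all differences
vanish. Otherwise call agent $i$ \emph{heavy} if $d_{i}(y)>\delta|y|$. Since
$\sum_{i}d_{i}(y)^{2}\leq k|y|^{2}$, at most $k/\delta^{2}$ agents are heavy. If $S$
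contains no heavy agent, the $a_{T}$ appearing in \eqref{eq:chain} satisfy
\eqref{eq:increments}. Such sets together contribute at most $C_{k}\Lambda$, as above.
If $S$ contains a heavy agent $i$, we use
\[
\cD_{S}F(z)=\cD_{S\setminus\{i\}}F(z^{\{i\}})-\cD_{S\setminus\{i\}}F(z),
\]
whose first term is computed from the array with $i$ deleted. Therefore
$\Gamma_{j}\leq C_{k}\Lambda+2k\delta^{-2}\Gamma_{j-1}$, and
$\Gamma_{k}\leq C_{k}\Lambda$ by induction.

\subsubsection*{Derivation of the bound on the correction, equation \eqref{eq:key}}

Drop the subscript $p$. Put $s=|y|$ and
\[
Q=r+(2p-1)u=bs\left(pe^{\theta}+(1-p)e^{-\theta}\right),\qquad
\eta=\frac{H(1-H)}{bs}=\frac{p(1-p)bs}{Q^{2}}.
\]
Then $G=2p(1-p)/Q$. Since $2bs\sqrt{p(1-p)}\leq Q\leq2r$,
\begin{equation}
\max\{G,\eta\}\leq1/(bs),\qquad GH(1-H)\leq\eta,\qquad Gbs/r\leq4\eta.\label{eq:Gsize}
\end{equation}
Write $f\preceq g$ if $\|\nabla^{j}f\|\leq C_{k}\,g\,s^{-j}$ for $1\leq j\leq2^{k}$,
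with derivatives taken in $(u,y)$. We claim that
\begin{equation}
H\preceq H(1-H),\qquad G\preceq\eta\leq1/s,\qquad\partial_{\ell}G\preceq\eta,\qquad
\partial_{u}G\preceq\eta/r.\label{eq:symbols}
\end{equation}
In any dimension the $j$th derivative of $y\mapsto|y|$ has norm at most
$C_{k}s^{1-j}$. It therefore suffices to check these relations for partial derivatives
in $(u,s)$.

The functions $r$, $1/r$ and $u/r$ are homogeneous in $(u,bs)$, and $b\geq1$. Their
partial derivatives of order $j$ are thus bounded by $C_{k}(b/r)^{j}$ times $r$, $1/r$
and $1$, respectively. Since $b/r\leq1/s$, we get $r\preceq bs$ and
$1/r\preceq bs/r^{2}$. From $\partial_{u}\theta=1/r$ and $\partial_{s}\theta=-u/(rs)$ we
get $\theta\preceq1$. Every derivative of the logistic function is bounded by a multiple
of its first derivative, so \eqref{eq:logit} gives $H\preceq H(1-H)$.

The first expression for $Q$ gives $Q\preceq bs$, and the second gives $Q\preceq Q$. A
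derivative of $1/Q$ is a sum of terms $Q^{-1}\prod_{m}(\nabla^{j_{m}}Q/Q)$. Using
$Q\preceq bs$ for one factor and $Q\preceq Q$ for the others yields
$1/Q\preceq bs/Q^{2}$, that is, $G\preceq\eta$. Direct differentiation gives
\[
\partial_{\ell}G=G(1-p-H),\qquad\partial_{u}G=G(1-2H)/r.
\]
The last two relations in \eqref{eq:symbols} now follow from the product rule and
\eqref{eq:Gsize}.

The logarithms of $s$, $r$, $H$, $1-H$ and $\eta$ have gradients of norm at most
$C_{k}/s$. These five functions therefore vary by at most a factor $C_{k}$ over the ball
of radius $|y|/2$ about $z$. Apply \eqref{eq:local} and \eqref{eq:R} to $G$,
$\partial_{\ell}G$ and $\partial_{u}G$, noting that $\cR$ commutes with
$\partial_{\ell}$ and $\partial_{u}$. The left side of \eqref{eq:key} is then at most
$C_{k}\eta s=C_{k}H(1-H)/b$, as claimed.

\subsubsection*{Derivation of the moment bounds, equations \eqref{eq:second}, \eqref{eq:influence} and \eqref{eq:smallball}}

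Let $N(i)$ be the sample size of agent $i$'s population, let
$\nu_{S}=\prod_{i\in S}N(i)^{-1}$, and let $\omega_{J}=\|h_{J}\|_{2}$. Counting cells
gives $\nu_{S}\leq\pi_{S}\leq k^{k}\nu_{S}$ for $S\in\cS$. The sum of $\nu_{S}$ over all
sets of agents is at most $e^{k}$, and $\nu_{S}\leq1/N$ for $S\neq\emptyset$. It follows
that
\begin{equation}
\sum_{S\not\subseteq J}\pi_{S\cup J}^{2}\leq C_{k}\pi_{J}^{2}/N
\qquad\text{for }J\in\{\emptyset\}\cup\cS.\label{eq:pi}
\end{equation}
By \eqref{eq:hoeffding}, $x_{S}=\sum_{J\in\cS}\pi_{S\cup J}h_{J}$ and
$\sigma^{2}=\sum_{J\in\cS}\pi_{J}^{2}\omega_{J}^{2}$. Orthogonality and \eqref{eq:pi}
give $\E|x|^{2}\leq C_{k}\sigma^{2}$. The case $J=\emptyset$ of \eqref{eq:pi} reads
$|\pi|^{2}\leq C_{k}/N$, and $\hat{x}-x=-x_{\emptyset}\pi$. This proves
\eqref{eq:second}.

Next we use an inequality of \citet{Rio}: if $q>2$ and $\E[Z_{2}|Z_{1}]=0$, then
$\|Z_{1}+Z_{2}\|_{q}^{2}\leq\|Z_{1}\|_{q}^{2}+(q-1)\|Z_{2}\|_{q}^{2}$. Split a sum
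$\sum_{J}c_{J}h_{J}$ according to whether $J$ contains $i$, for one agent after another.
This gives
\[
\Big\|\sum_{J}c_{J}h_{J}\Big\|_{q}^{2}\leq(q-1)^{k}\sum_{J}c_{J}^{2}\|h_{J}\|_{q}^{2},
\]
so that $\|x_{S}\|_{q}^{2}\leq C\,\E[x_{S}^{2}]$ by \eqref{eq:moment}. Minkowski's
inequality then yields $\|\,|x|\,\|_{q}\leq C\sigma$ and
$\|d_{i}(x)\|_{q}^{2}\leq C\,\E[d_{i}(x)^{2}]$. By symmetry within populations,
$\E[d_{i}(x)^{2}]\leq k\,\E|x|^{2}/N(i)$. Hence
$\E[d(x)^{q}]\leq\sum_{i}\E[d_{i}(x)^{q}]\leq C\sigma^{q}N^{1-q/2}$, which proves
\eqref{eq:influence}.

For \eqref{eq:smallball}, define $\lambda$ by $\lambda^{k}=4\sqrt{k}\,\tau$. We may
assume $\lambda\leq1$, since the bound is trivial otherwise. Let
$\sigma_{m}^{2}=\sum_{|J|=m}\pi_{J}^{2}\omega_{J}^{2}$, and let $j$ maximize
$\lambda^{-j}\sigma_{j}$. Then $\sigma_{m}\leq\lambda\sigma_{j}$ for $m>j$, and
$\sigma_{j}\geq\lambda^{k}\sigma/\sqrt{k}=4\tau\sigma$. Orthogonality and \eqref{eq:pi}
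give
\[
\E\sum_{|S|=j}(x_{S}-\pi_{S}h_{S})^{2}
\leq C_{k}\Big(\sum_{m>j}\sigma_{m}^{2}+\frac{\sigma^{2}}{N}\Big)
\leq C_{k}\sigma_{j}^{2}\left(\lambda^{2}+\frac{1}{\tau^{2}N}\right).
\]
Say that two sets have the same type if they contain equally many agents from each
population. As in \citet{Hoeffding}, the mean of $h_{S}^{2}$ over the sets of one type
is an average of means of $\lfloor N/k\rfloor$ i.i.d.\ terms. For independent centered
$Z_{t}$ and $1\leq a\leq2$ we have $\E|\sum_{t}Z_{t}|^{a}\leq2\sum_{t}\E|Z_{t}|^{a}$
\citep{vBE}. Taking $a=q/2$ and using \eqref{eq:moment},
\[
\E\Big|\sum_{|S|=j}\pi_{S}^{2}h_{S}^{2}-\sigma_{j}^{2}\Big|\leq C\sigma_{j}^{2}N^{-2\beta}.
\]
By Markov's inequality, outside an event of probability
$C(\tau^{2/k}+\tau^{-2}N^{-\beta})$ the vector $(\pi_{S}h_{S})_{|S|=j}$ has norm at
least $\sigma_{j}/2$ and is within $\sigma_{j}/4$ of $(x_{S})_{|S|=j}$. Then
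$|x|\geq\sigma_{j}/4\geq\tau\sigma$, as required.

\subsubsection*{Demonstration that the selection probability is asymptotically nonrandom, equation \eqref{eq:W1}}

Here and in the next two demonstrations $\sigma=1$. By \eqref{eq:second} and
\eqref{eq:smallball}, both $|x|$ and $1/|x|$ are $O_{p}(1)$. We abbreviate
$x^{i}=x^{\{i\}}$, $d_{i}=d_{i}(x)$ and $M=M(x)$. The $\E_{i}$ are commuting orthogonal
projections whose product is $\E$, and $\E_{i}$ leaves any function of $x^{i}$
unchanged. For bounded $\psi$ this gives the following form of the inequality of
\citet{ES}:
\begin{equation}
\V(\psi(x))\leq\sum_{i}\E\left[(\psi(x)-\E_{i}\psi(x))^{2}\right]
\leq\E\sum_{i}\left(\psi(x^{i})-\psi(x)\right)^{2}.\label{eq:ES}
\end{equation}

Suppose $x\neq0$; otherwise the last sum is zero. By \eqref{eq:aT} and homogeneity,
$\kappa\leq3^{k}$ and
\begin{equation}
|\kappa(y)-\kappa(x)|\leq C_{k}|y-x|/|x|\qquad\text{for all }y.\label{eq:lip}
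\end{equation}
Also, $w$ is a Lipschitz function of $\log\max\{\kappa,\varepsilon\}$ with constant
$1/\log(1/\varepsilon)$. The last two claims in \eqref{eq:W1} follow from these facts
and \eqref{eq:second}.

For the first claim, write $M(x^{i})=M-M_{i}$ with
$M_{i}=(x_{S\cup T\cup\{i\}})_{S,T\in\cS}$. The $(S,T)$ entry of $MM_{i}$ is the
$(S,T\cup\{i\})$ entry of $M^{2}$, or zero if $T\cup\{i\}\notin\cS$. Therefore
$\sum_{i}\|MM_{i}\|_{F}^{2}\leq2k\|M^{2}\|_{F}^{2}$. Moreover
\[
\|M_{i}^{2}\|_{F}\leq\|M_{i}\|_{F}^{2}\leq4^{k}d_{i}^{2}\leq4^{k}(M^{2})_{\{i\},\{i\}}.
\]
Together these give $\sum_{i}\|M(x^{i})^{2}-M^{2}\|_{F}^{2}\leq C_{k}\|M^{2}\|_{F}^{2}$.
We also have $|x^{i}-x|\leq\sqrt{2}\,d_{i}$, which is at most $|x|/2$ unless $i$ is
heavy. Hence
\[
\sum_{i\text{ not heavy}}\left(\kappa(x^{i})-\kappa(x)\right)^{2}\leq C_{k}\kappa(x)^{2}.
\]
Let $\bar{\kappa}=\max\{\kappa(x),\varepsilon\}$. Call $i$ \emph{exceptional} if it is
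heavy or if $|\kappa(x^{i})-\kappa(x)|>\bar{\kappa}/2$. At most $C_{k}$ agents are
exceptional, and by \eqref{eq:lip} none is unless $d(x)>\varepsilon|x|/C_{k}$. For every
other agent,
$|w(x^{i})-w(x)|\leq2|\kappa(x^{i})-\kappa(x)|/[\bar{\kappa}\log(1/\varepsilon)]$. So
\eqref{eq:ES} gives
\[
\V(w(x))\leq\frac{C_{k}}{\log^{2}(1/\varepsilon)}
+C_{k}\Pr\left(d(x)>\varepsilon|x|/C_{k}\right).
\]
This tends to zero because $d(x)/|x|=O_{p}(N^{-\beta})=o_{p}(\varepsilon)$.

\subsubsection*{Demonstration of the validity of the Wald bound, equation \eqref{eq:W2}}

Let $\rho$ be the spectral norm of $M$. Then
\begin{equation}
d(x)^{2}\leq\rho^{2}\leq\kappa(x)|x|^{2}\leq3^{k/2}\rho|x|,\label{eq:rho}
\end{equation}
so $\rho\pto0$. It suffices to prove \eqref{eq:W2} along a further subsequence of any
given subsequence.

Let $\psi(y)$ be either $1/(1+|y|^{2})$ or $v(y)/(1+|y|^{2})$. The vector $x-x^{i}$ is
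column $\{i\}$ of $M$, so Taylor's theorem gives
\[
\sum_{i}\left(\psi(x^{i})-\psi(x)\right)^{2}
\leq2|M\nabla\psi(x)|^{2}+C_{k}\sum_{i}d_{i}^{4}\leq C_{k}\rho^{2}(1+|x|^{2})\pto0.
\]
The left side is also bounded by a constant, by \eqref{eq:global}. Thus
$\V(\psi(x))\rightarrow0$ by \eqref{eq:ES}. Since $|x|=O_{p}(1)$, both $|x|$ and $v(x)$
converge in probability to constants along a subsequence. Now $\E[v(x)]=1$, and
$|v(x)|\leq|x|^{2}$ is uniformly integrable by \eqref{eq:influence}. Hence $v(x)\pto1$,
and $v(\hat{x})\pto1$ by \eqref{eq:second}.

Fix a real $t$ and a constant $s_{0}$ larger than the limit of $|x|$. Apply
\eqref{eq:identity} to $F(u,y)=e^{\ii tu}[1-\chi(|y|/s_{0})]$. By \eqref{eq:global} the
sum in \eqref{eq:identity} is bounded in $L^{2}$. Since $d(x)\pto0$, with probability
tending to one $|x^{B}|\leq s_{0}$ for all $B\in\{\emptyset\}\cup\cS$. On this event the
sum equals
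\[
e^{\ii tx_{\emptyset}}\sum_{I}X_{I}e^{\ii t\zeta_{I}},\qquad
\zeta_{I}=x_{\emptyset}^{I}-x_{\emptyset}=\sum_{\emptyset\neq T\subseteq I}(-1)^{|T|}x_{T}.
\]
Write $e^{\ii t\zeta}=1+\ii t\zeta+\zeta g(\zeta)$. The function
$g(\zeta)=\ii t\int_{0}^{1}(e^{\ii ta\zeta}-1)\,\mathrm{d}a$ vanishes at zero, and it
and its derivatives are bounded. Then
\[
\sum_{I}X_{I}e^{\ii t\zeta_{I}}=x_{\emptyset}-\ii t\,v(x)
+\sum_{S,T\in\cS}(-1)^{|T|}x_{T}\,x_{S\cup T}\,\cD_{S}\tilde{g}(0,x),
\]
where $\tilde{g}(u,y)=g(u)[1-\chi(|y|/s_{0})]$. The last sum is at most
$\rho|x||\cD\tilde{g}|$ in modulus, which is $o_{p}(1)$ by \eqref{eq:global}. Uniform
integrability now yields $\E[(x_{\emptyset}-\ii t)e^{\ii tx_{\emptyset}}]\rightarrow0$.
Since $\E[x_{\emptyset}^{2}]=1$, the characteristic function $\varphi$ of any weak limit
of $x_{\emptyset}$ satisfies $\varphi'(t)=-t\varphi(t)$. The limit is therefore standard
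normal.

\subsubsection*{Derivation of the order of the diagnostic, equation \eqref{eq:W3}}

Let $\lambda=N^{1/16}$ and
$\bar{h}_{J}=\prod_{i\in J}(1-\E_{i})\left[h_{J}1\{|h_{J}|\leq\lambda\omega_{J}\}\right]$.
Then $|\bar{h}_{J}|\leq2^{k}\lambda\omega_{J}$ and $\|\bar{h}_{J}\|_{2}\leq\omega_{J}$,
and \eqref{eq:moment} gives $\|\bar{h}_{J}-h_{J}\|_{2}\leq C\lambda^{1-q/2}\omega_{J}$.
Define $\bar{x}_{S}=\sum_{J\supseteq S}\pi_{J}\bar{h}_{J}$ and $\bar{M}=M(\bar{x})$. By
\eqref{eq:aT}, \eqref{eq:pi} and orthogonality,
\begin{equation}
\E\|M-\bar{M}\|_{F}^{2}\leq C\left(N^{-1}+\lambda^{2-q}\right).\label{eq:Mbar}
\end{equation}
We have $\bar{M}=\sum_{J}\pi_{J}\bar{h}_{J}e_{J}e_{J}'$, where the vector $e_{J}$
indicates the nonempty subsets of $J$. Hence
\[
\E\tr\bar{M}^{4}\leq C_{k}\sum\Big|\E\prod_{a=1}^{4}\pi_{J_{a}}\bar{h}_{J_{a}}\Big|,
\]
where the sum is over quadruples in which $J_{a}$ meets $J_{a+1}$, cyclically. A term
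vanishes if some agent belongs to exactly one of the four sets. There are at least
$1/\pi_{J}$ sets of the same type as $J$, so $\pi_{J}\omega_{J}^{2}\leq\sigma^{2}=1$ and
$\pi_{J}\omega_{J}\leq C_{k}\nu_{J}^{1/2}$. Let $B$ be the union of the four sets. If
some agent belongs to three or more of them, the term is at most
$C_{k}\lambda^{4}N^{-1/2}\nu_{B}$.

In the remaining terms every agent of $B$ belongs to exactly two sets. Let $\xi_{aa'}$
collect the latent variables indexed by subsets of $J_{a}\cap J_{a'}$. These six
collections are independent. Conditional on them the four factors $\bar{h}_{J_{a}}$ are
independent, with means $g_{a}$ that depend only on $(\xi_{aa'})_{a'\neq a}$.
Integrating out $\xi_{12}$ and $\xi_{34}$ first,
\[
\Big|\E\prod_{a}\bar{h}_{J_{a}}\Big|\leq
\left\|\E_{\xi_{12}}[g_{1}g_{2}]\right\|_{2}\left\|\E_{\xi_{34}}[g_{3}g_{4}]\right\|_{2}.
\]
View $g_{1}$ as the kernel of an operator from functions of $\xi_{12}$ to functions of
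$(\xi_{13},\xi_{14})$. Both $J_{1}\cap J_{2}$ and
$J_{1}\setminus J_{2}\supseteq J_{1}\cap J_{4}$ are nonempty. By the definition of
$\gamma$, this operator has norm at most
$\pi_{J_{1}}^{-1/2}(\gamma+C\lambda^{1-q/2})$. The first factor on the right is at most
this norm times $\omega_{J_{2}}$, and the second is bounded in the same way. The term is
therefore at most $C(\gamma^{2}+\lambda^{2-q})\nu_{B}$.

Each $B$ arises from at most $C_{k}$ quadruples, and $\sum_{B}\nu_{B}\leq e^{k}$. Thus
$\E\tr\bar{M}^{4}\leq C(\gamma^{2}+\lambda^{2-q}+N^{-1/4})$. With \eqref{eq:Mbar} this
gives $\rho=O_{p}(\gamma^{1/2}+N^{-c})$, and \eqref{eq:W3} follows from \eqref{eq:rho}.

\subsubsection*{Demonstration of finite sample monotonicity, equation \eqref{eq:star}}

Let $z=(u,y)$, $z_{I}=(u+\Delta_{I},y_{-I})$ and $X_{I}^{*}=(W_{I}-\bar{W}_{-I})/n$. By
symmetry the $\bar{W}_{-I}$ average to $\bar{W}$, so $\sum_{I}X_{I}^{*}=0$. Using
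\eqref{eq:kernel},
\begin{equation}
\Psi_{p}^{*}(u)=\frac{1}{n}\sum_{I}H_{p}(z_{I})
+\sum_{I}X_{I}^{*}\left[G_{p}(z_{I})-G_{p}(z)\right].\label{eq:starsplit}
\end{equation}
By \eqref{eq:delete}, $\Delta_{I}=\sum_{\emptyset\neq T\subseteq I}m_{T}$ and
$\pi^{I}=\sum_{T\subseteq I}\varpi_{T}$, where
\[
m_{T}=(-1)^{|T|}\hat{x}_{T}/\pi_{0},\qquad
\varpi_{T}=(-1)^{|T|}(\pi_{T\cup S})_{S\in\cS},\qquad
\sum_{T}|\varpi_{T}|^{2}\leq C_{k}.
\]
The product $\Delta_{I}\pi^{I}$ is then a sum over nonempty $T\subseteq I$ of the
coefficients $\sum_{T_{1}\cup T_{2}=T}m_{T_{1}}\varpi_{T_{2}}$, each of which has at
most $3^{k}$ terms. Combining this with \eqref{eq:aT} gives
$z_{I}=z+\sum_{\emptyset\neq T\subseteq I}a_{T}^{*}$, with $a_{T}^{*}$ free of $u$ and
\[
\max_{T}|a_{T}^{*}|\leq C_{k}d(\hat{x}),\qquad\sum_{T}|a_{T}^{*}|^{2}\leq C_{k}|\hat{x}|^{2}.
\]
Bounded outcomes imply $|\hat{x}_{S}|\leq\pi_{S}$, so $d(\hat{x})\leq d(\pi)\leq C_{k}/N$.
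As $|y|\geq c_{0}/N$, a large enough $c_{0}$ makes the $a_{T}^{*}$ satisfy
\eqref{eq:increments} in every sample. The partial sums of $X^{*}$ are
$x^{*}=\hat{x}-M(\pi)m$, so $|x^{*}|\leq C_{k}|y|$.

The proof of \eqref{eq:key} now applies with $a_{T}^{*}$ in \eqref{eq:chain} and with
the weights $x_{S}^{*}$ in \eqref{eq:R}. It shows that the second sum in
\eqref{eq:starsplit} satisfies \eqref{eq:key} in place of $\cR G_{p}$. As for the first
sum, the values of $H_{p}$, $1-H_{p}$ and $r$ at each $z_{I}$ are within a factor
$C_{k}$ of their values at $z$. That sum and its complement are therefore within a
factor $C_{k}$ of $H_{p}(z)$ and $1-H_{p}(z)$. Its derivatives $\partial_{\ell}$ and
$r\partial_{u}$ are at least $H_{p}(z)(1-H_{p}(z))/C_{k}$. Taking $b$ large gives
\eqref{eq:star}.

\subsubsection*{Derivation of the lower bound, equation \eqref{eq:R5}}

Let $c=(1-2\alpha)/2$. Suppose that a second law puts the data within total variation
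distance $c$ of the given one. Under the given law the interval then contains both means
with probability at least $1-2\alpha-c=c$. Its expected length is at least $c$ times the
distance between the means. We use two such alternatives, both of the form
\eqref{eq:dgp}.

For the first, suppose $\mu\leq1/2$; the other case is symmetric. Mark each agent of the
smallest population independently with probability $c/N$, and set $W_{I}=1$ whenever $I$
contains a marked agent. The total variation distance is at most $c$, and the mean rises
by at least $c/(2N)$.

For the second, let $\omega_{l}=\|h_{\{i\}}\|_{2}$ for $i$ in population $l$. Since
$\sigma\leq C_{k}(\max_{l}\omega_{l}N_{l}^{-1/2}+N^{-1})$, it remains to treat the case
in which the maximizing $l$ has $\omega_{l}N_{l}^{-1/2}\geq2^{k+1}/N$. Give each
$A_{\{i\}}$ in that population the density $1+c\,h_{\{i\}}/(\omega_{l}\sqrt{N_{l}})$.
This is positive because $|h_{\{i\}}|\leq1\leq\omega_{l}\sqrt{N_{l}}$. The chi-squared
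divergence is at most $(1+c^{2}/N_{l})^{N_{l}}-1\leq2c^{2}$, so the total variation
distance is at most $c$. Expanding the product of the $k_{l}$ densities that enter a cell
shows that the mean rises by at least
\[
k_{l}\,c\,\omega_{l}N_{l}^{-1/2}-2^{k}c^{2}/N_{l}\geq c\,\omega_{l}N_{l}^{-1/2}/2.
\]
The two alternatives together give \eqref{eq:R5}.

\end{document}
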